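\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\Pol}{\mathcal P}
\newcommand{\Hi}{\mathcal H}
\newcommand{\M}{\boldsymbol M}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\kcb}{\kappa_{\mathrm{cb}}}
\newcommand{\bx}{\mathbin{\square}}

\begin{document}

\title[Halmos' problem for $\K$-homogeneous tuples]
{Halmos' similarity problem for $\K$-homogeneous tuples on bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47A13, 47A20, 47A25; Secondary 32M15, 47B32}
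\keywords{polynomially bounded tuples, similarity, normal dilation, von Neumann's inequality, bounded symmetric domain, Jack polynomials}

\begin{abstract}
Let $\Omega$ be a bounded symmetric domain and $\K$ its connected group of linear automorphisms. Each $\K$-invariant inner product on the polynomials gives a tuple $\M$ of coordinate multiplications, which is the analogue for $\Omega$ of a weighted shift. We show that Halmos' similarity problem has an affirmative answer for these tuples on every $\Omega$, the exceptional domains included. If $\M$ is polynomially bounded, then it is completely polynomially bounded, and it is similar to a tuple having a normal dilation on the Shilov boundary. This happens exactly when the weights of the inner product, relative to the Hardy space, decrease up to a constant. For an irreducible domain of tube type it is enough to test the traces of powers. The proof constructs bounded holomorphic functions that carry a fixed part of the norm of a vector between prescribed Peter--Weyl components. We also obtain von Neumann's inequality for contractive tuples of this kind on the rectangular and symmetric matrix balls.
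\end{abstract}

\maketitle

\section{Introduction}

Halmos \cite{Ha} asked whether an operator that satisfies von Neumann's inequality up to a constant must be similar to a contraction. By a theorem of Paulsen \cite{Pa}, this amounts to asking whether polynomial boundedness implies complete polynomial boundedness. Pisier \cite{Pi} showed that in general it does not. For weighted shifts the answer is affirmative, and power boundedness already suffices, see Shields \cite{Sh}. In several variables, Hartz \cite{Hz} answered a question of Lubin and Shields by proving von Neumann's inequality on the polydisc for commuting contractive weighted shifts with non-zero weights.

On the Euclidean ball the role of weighted shifts is played by the spherical tuples of Chavan and Yakubovich \cite{CY}. On a bounded symmetric domain it is played by the $\K$-homogeneous multiplication tuples. Bagchi and Misra \cite{BM} and Arazy and Zhang \cite{AZ} studied boundedness and subnormality for those coming from weighted Bergman kernels. For arbitrary weights, Ghara, Kumar and Pramanick \cite{GKP} gave a model theorem, and Kumar and Mal \cite{KM} studied subnormality. To our knowledge, Halmos' problem for this class has not been decided on any irreducible domain of rank at least two. We solve it on all bounded symmetric domains.

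We begin with notation, referring to \cite{Lo,FK,FKb,Ub} for background. Let $\Omega$ be the open unit ball of a Hermitian Jordan triple $Z=\C^d$ of rank $r$. Write $(z\bx w)v=\{z,w,v\}$, normalized so that tripotents satisfy $\{u,u,u\}=u$. A tripotent $u$ has Peirce spaces $Z_2(u),Z_1(u),Z_0(u)$, and the Peirce projections map $\Omega$ into itself. Let $\K$ be the identity component of the linear automorphism group. Let $S$ be the Shilov boundary, and $\|\cdot\|_S$ the $L^2$ norm of its invariant probability measure. The constants implicit in $\lesssim$ and $\asymp$ depend on $\Omega$ only.

Suppose first that $\Omega$ is irreducible, with characteristic multiplicities $a,b$. Put $\theta=a/2$, taking $a=2$ when $r=1$. Then $d/r=1+b+\theta(r-1)$, and $\Omega$ is of tube type exactly when $b=0$. Fix a frame $e_1,\ldots,e_r$ and the invariant inner product with $(e_1|e_1)=1$. The polynomials decompose as $\Pol=\bigoplus\Pol_s$ into inequivalent irreducible $\K$-modules. These are indexed by the \emph{signatures}, that is, the integer vectors $s_1\ge\cdots\ge s_r\ge0$. We write $P_s$ for the projection onto $\Pol_s$. A highest weight vector of $\Pol_s$ is
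\[
\Delta_s=\Delta_1^{s_1-s_2}\Delta_2^{s_2-s_3}\cdots\Delta_r^{s_r},
\]
where the $\Delta_k$ are the principal minors and $\Delta_1(z)=(z|e_1)$. We write $s\le t$ if $s_j\le t_j$ for every $j$, and $\eps_j$ denotes the $j$-th unit vector. One has \cite{Ub}
\begin{equation}\label{up}
\Pol\cdot\Pol_s\subseteq\bigoplus_{t\ge s}\Pol_t .
\end{equation}

Let $\|\cdot\|_F$ be the Fischer--Fock norm, $K_s$ the reproducing kernel of $\Pol_s$ in this norm, and $h$ the Jordan triple determinant. Put $(\nu)_s=\prod_j(\nu-\theta(j-1))_{s_j}$. Faraut and Kor\'anyi \cite{FK} proved that
\begin{equation}\label{FK}
\|f\|_F^2=(d/r)_s\|f\|_S^2\quad(f\in\Pol_s),\qquad
h(z,w)^{-\nu}=\sum_s(\nu)_sK_s(z,w).
\end{equation}
We also use two formulas of Upmeier \cite{U}, see also \cite{FKb,Ub}:
\begin{align*}
d_s:=\dim\Pol_s&=\frac{(d/r)_s}{(d/r-b)_s}\prod_{i<l}
\frac{s_i-s_l+\theta(l-i)}{\theta(l-i)}\,
\frac{(\theta(l-i+1))_{s_i-s_l}}{(1+\theta(l-i-1))_{s_i-s_l}},\\
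\|\Delta_s\|_S^2&=\frac{(d/r-b)_s}{(d/r)_s}\prod_{i<l}
\frac{(1+\theta(l-i-1))_{s_i-s_l}}{(1+\theta(l-i))_{s_i-s_l}} .
\end{align*}
Set $\Pi(s)=\prod_{i<l}(s_i-s_l+1)$ and $\pi(s)=\prod_i(s_i+1)$. For fixed $x,y>0$ the quotient $(x)_n/(y)_n$ is comparable to $(n+1)^{x-y}$. Hence
\begin{equation}\label{asy}
d_s\asymp\Pi(s)^{2\theta}\pi(s)^b,\qquad
\|\Delta_s\|_S^2\asymp\Pi(s)^{-\theta}\pi(s)^{-b}.
\end{equation}

If $\Omega$ is reducible, a signature is a list of signatures of the irreducible factors, and $\Pol_s$ is the corresponding tensor product. The order is again coordinatewise, and \eqref{up} remains true. A set $\Lambda$ of signatures is \emph{order convex} if $s\le u\le t$ and $s,t\in\Lambda$ imply $u\in\Lambda$.

\begin{definition}
Let $\Lambda$ be a non-empty order convex set, and let $\beta_s>0$ for $s\in\Lambda$. Let $\Hi_\beta$ be the completion of $\Pol_\Lambda=\bigoplus_{s\in\Lambda}\Pol_s$ in the norm
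\[
\|f\|_\beta^2=\sum_{s\in\Lambda}\beta_s^2\|P_sf\|_S^2 .
\]
The \emph{$\K$-shift} with weight $\beta$ is the tuple $\M=(M_1,\ldots,M_d)$ defined on $\Pol_\Lambda$ by $M_if=\sum_{s\in\Lambda}P_s(z_if)$.
\end{definition}

By \eqref{up} and order convexity, the $M_i$ commute, and $\varphi(\M)f=\sum_{s\in\Lambda}P_s(\varphi f)$ for $\varphi\in\Pol$. When $\Lambda$ contains all signatures, Schur's lemma shows that we obtain the multiplication tuples of all $\K$-invariant inner products on $\Pol$. Other sets $\Lambda$ give their $\K$-invariant subquotients. Define three numbers in $[1,\infty]$:
\[
\kappa=\sup_{\|\varphi\|_\Omega\le1}\|\varphi(\M)\|,\qquad
\kcb=\sup_{\|\Phi\|_\Omega\le1}\|\Phi(\M)\|,\qquad
B=\sup_{s,t\in\Lambda,\ s\le t}\frac{\beta_t}{\beta_s}.
\]
Here $\|\cdot\|_\Omega$ is the supremum norm, $\varphi$ runs over scalar polynomials, and $\Phi$ runs over matrix polynomials of all sizes. The tuple is \emph{polynomially bounded} if $\kappa<\infty$, and \emph{completely polynomially bounded} if $\kcb<\infty$. A \emph{normal boundary dilation} of $\M$ consists of a commuting normal tuple $\boldsymbol N$ with spectrum in $S$ and an isometry $V$ such that $\varphi(\M)=V^*\varphi(\boldsymbol N)V$ for all $\varphi\in\Pol$.

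Our main result, Theorem \ref{main}, is that every $\K$-shift satisfies
\[
\kappa\le\kcb\le B\lesssim\kappa^{4r},
\]
and that $B\lesssim\kappa$ if $\Omega$ is of tube type. When these numbers are finite, $\M$ is similar to a $\K$-shift with a normal boundary dilation.

The inequality $\kcb\le B$ is elementary and is proved in Section 2. The difficulty is to bound $B$ by means of scalar functions. On the polydisc the monomials do this, and on the ball the polynomials of Ryll and Wojtaszczyk \cite{RW} do. In higher rank a product of two polynomials spreads over an unbounded number of components of the same degree, and $\beta$ may be very small on all but one of them. We therefore need bounded functions that reach prescribed components with no loss in the degree. For tube type domains, monomial symmetric functions of the eigenvalues have this property (Section 3). For the other domains we compose Ryll--Wojtaszczyk polynomials with the projection onto a boundary component of rank one (Section 4).

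Section 5 contains the main theorem and two applications. We determine the $\K$-invariant spaces whose multiplier algebra is $H^\infty(\Omega)$, and we prove the analogue of Hartz's theorem for matrix balls.

\section{Dilation for decreasing weights}

In this section $\Omega$ may be reducible. For the polydisc, the first proposition is the theorem of Hartz \cite{Hz}, who proved it by a maximum principle in the weights.

\begin{proposition}\label{dil}
If $B=1$, then $\M$ has a normal boundary dilation.
\end{proposition}

\begin{proof}
For $\lambda>0$ let $Q_\lambda$ be the sum of the $P_s$ with $s\in\Lambda$ and $\beta_s^2>\lambda$. Then
\[
\|f\|_\beta^2=\int_0^\infty\|Q_\lambda f\|_S^2\,d\lambda .
\]
Thus $(Vf)(\lambda)=Q_\lambda f$ defines an isometry of $\Hi_\beta$ into $L^2((0,\infty)\times S)$. Since $\beta$ decreases, \eqref{up} gives $Q_\lambda(\varphi f)=Q_\lambda(\varphi Q_\lambda f)$ for $f\in\Pol_\Lambda$. Consequently $\langle\varphi(\M)f,g\rangle_\beta=\langle\varphi Vf,Vg\rangle$ for $f,g\in\Pol_\Lambda$. Take for $\boldsymbol N$ the coordinate multiplications on $L^2((0,\infty)\times S)$.
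\end{proof}

\begin{corollary}\label{easy}
If $B<\infty$, then $\M$ is similar, with condition number at most $B$, to a $\K$-shift with a normal boundary dilation. In particular $\kcb\le B$.
\end{corollary}

\begin{proof}
The weight $\gamma_s=\sup\{\beta_t:t\in\Lambda,\ t\ge s\}$ decreases, and $\beta\le\gamma\le B\beta$. The identity map $\Hi_\beta\to\Hi_\gamma$ is the required similarity.
\end{proof}

For a holomorphic function $f$ on $\Omega$, we define $\|f\|_\beta$ by the same sum over $\Lambda$, using the Taylor series of $f$. We do likewise for functions with values in a finite dimensional Hilbert space.

\begin{lemma}\label{hinf}
For $\varphi\in H^\infty(\Omega)$ and $f\in\Pol_\Lambda$ we have $\|\varphi f\|_\beta\le\kappa\|\varphi\|_\Omega\|f\|_\beta$.
\end{lemma}

\begin{proof}
The Fej\'er means $\varphi_n$ of the homogeneous expansion of $\varphi$ are polynomials with $\|\varphi_n\|_\Omega\le\|\varphi\|_\Omega$. Moreover $P_s(\varphi_nf)\to P_s(\varphi f)$ for each $s$. Apply Fatou's lemma.
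\end{proof}

\section{Multiplication by symmetric functions}

In this section and the next, $\Omega$ is irreducible. Put $e=e_1+\cdots+e_r$. The component of $z$ in the Jordan algebra $Z_2(e)$ has $r$ eigenvalues. A symmetric polynomial in these eigenvalues is a polynomial on $Z$. We write $E_k$ for the elementary symmetric functions. For $\mu\in\mathbb N_0^r$ we write $m_\mu$ for the monomial symmetric function, the sum of the distinct monomials whose exponent is a permutation of $\mu$. The eigenvalues are unimodular on the Shilov boundary of $\Omega\cap Z_2(e)$, so
\begin{equation}\label{mbound}
\|m_\mu\|_\Omega\le r! .
\end{equation}

Let $\phi_s\in\Pol_s$ be the spherical polynomial. It is invariant under the stabilizer of $e$, and it satisfies $\phi_s(e)=1$ and $\|\phi_s\|_S^2=1/d_s$, see \cite{FK}. As a function of the eigenvalues it is the Jack polynomial with parameter $1/\theta$, normalized at $(1,\ldots,1)$, see \cite{Ya}. In this normalization the Pieri rule \cite[Chapter VI, \S\S6, 10]{Mac} reads
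\begin{equation}\label{pieri}
E_k\phi_s=\sum_{|J|=k}\ \prod_{i\in J,\ l\notin J}
\frac{s_i-s_l+\theta(l-i+1)}{s_i-s_l+\theta(l-i)}\ \phi_{s+\one_J}.
\end{equation}
Here $\one_J$ is the indicator vector of $J\subseteq\{1,\ldots,r\}$, and only those $J$ occur for which $s+\one_J$ is a signature.

\begin{lemma}\label{coef}
Let $s\le t$ be signatures. Then $P_t(m_{t-s}\phi_s)=c(s,t)\phi_t$, where
\[
c(s,t)\asymp\big(\Pi(t)/\Pi(s)\big)^\theta .
\]
\end{lemma}

\begin{proof}
Let $\mu=t-s$, let $\mu^+$ be its decreasing rearrangement, and let $|\cdot|$ be the Euclidean norm. For a signature $\nu$ put $\nu'_q=\#\{i:\nu_i\ge q\}$ and $E^\nu=\prod_{q=1}^{\nu_1}E_{\nu'_q}$. By \cite[Chapter I, \S2]{Mac}, $m_\mu$ equals $E^{\mu^+}$ plus a combination of the $E^\nu$ with $\nu$ strictly below $\mu^+$ in the dominance order. Such $\nu$ satisfy $|\nu|<|\mu|$.

Expand $E^\nu\phi_s$ by \eqref{pieri}. A multiple of $\phi_t$ can only come from sets $J_q$ with $|J_q|=\nu'_q$ and $\sum_q\one_{J_q}=\mu$. For such sets
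\[
|\mu|^2=\sum_q\langle\mu,\one_{J_q}\rangle
\le\sum_q(\mu^+_1+\cdots+\mu^+_{\nu'_q})
=\langle\mu^+,\nu\rangle\le|\mu|\,|\nu| .
\]
So only $\nu=\mu^+$ contributes. Equality then forces $J_q=\{i:\mu_i\ge q\}$.

Add these vectors $\one_{J_q}$ to $s$ one after another. Each difference of two coordinates moves monotonically, in steps of at most one, from its value at $s$ to its value at $t$. Hence all intermediate vectors are signatures, and $c(s,t)$ is the product of the corresponding coefficients in \eqref{pieri}.

Fix $i<l$, and put $g=s_i-s_l$ and $g'=t_i-t_l$. The pair $\{i,l\}$ contributes
\[
\prod_{n=g}^{g'-1}\frac{n+\theta(l-i+1)}{n+\theta(l-i)}\quad\text{if }g'\ge g,
\qquad
\prod_{n=g'+1}^{g}\frac{n+\theta(l-i-1)}{n+\theta(l-i)}\quad\text{if }g'<g .
\]
In both cases this is $\asymp((g'+1)/(g+1))^\theta$. Multiply over all pairs.
\end{proof}

\begin{theorem}\label{transfer}
For all signatures $s\le t$,
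\[
\|P_t(m_{t-s}\phi_s)\|_S\asymp\big(\pi(s)/\pi(t)\big)^{b/2}\,\|\phi_s\|_S .
\]
Consequently, for every $\K$-shift and all $s\le t$ in $\Lambda$,
\begin{equation}\label{local}
\frac{\beta_t}{\beta_s}\lesssim
\Big(\frac{\pi(t)}{\pi(s)}\Big)^{b/2}\|m_{t-s}(\M)\|
\lesssim\kappa\Big(\frac{\pi(t)}{\pi(s)}\Big)^{b/2}.
\end{equation}
\end{theorem}

\begin{proof}
The quotient of the two norms is $c(s,t)(d_s/d_t)^{1/2}$. The first assertion therefore follows from Lemma \ref{coef} and \eqref{asy}. For the second, combine \eqref{mbound} with
\[
\beta_t\|P_t(m_{t-s}\phi_s)\|_S\le\|m_{t-s}(\M)\|\,\beta_s\|\phi_s\|_S. \qedhere
\]
\end{proof}

The case $s=0$ is a theorem of Ryll--Wojtaszczyk type for the individual Peter--Weyl components.

\begin{corollary}
If $\Omega$ is of tube type, then for every signature $t$ there is a homogeneous polynomial $\varphi$ with $\|\varphi\|_\Omega\le1$ and $\|P_t\varphi\|_S\gtrsim1$.
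\end{corollary}

\section{Domains not of tube type}

When $b>0$, inequality \eqref{local} bounds $\beta_t/\beta_s$ uniformly only if each $t_j+1$ is comparable to $s_j+1$. We now remove this restriction, assuming throughout that $\kappa<\infty$. We first raise the coordinate $s_1$, and then reduce the other coordinates to this case.

Put $c=e_2+\cdots+e_r$ and $\sigma=\theta(r-1)$. The triple $Z_0(c)$ has rank one and dimension $b+1$, so its unit ball is Euclidean. Let $x(z)$ be the component of $z$ in $Z_0(c)$, and let $y(z)=(z|c)$. The map in the next lemma is the classical projection of $\Omega$ onto a boundary component.

\begin{lemma}\label{theta}
There is a holomorphic map $\Theta:\Omega\to Z_0(c)$ with $|\Theta|\le1$ such that
\[
\Theta(\lambda u)=\frac{\lambda x(u)}{1-\lambda y(u)}
\]
for every minimal tripotent $u$ and every $|\lambda|<1$.
\end{lemma}

\begin{proof}
For $z\in\Omega$ and $w\in\overline\Omega$ let $z^w=\sum_{n\ge0}(z\bx w)^nz$ be the quasi-inverse. Put $\Theta(z)=x(z^c)$. For $w\in\Omega$, the map $z\mapsto w+\mathcal B(w,w)^{1/2}z^{-w}$ is an automorphism of $\Omega$, where $\mathcal B$ is the Bergman operator \cite{Lo}. Take $w=-\tau c$ with $0<\tau<1$. Then $\mathcal B(w,w)$ preserves the Peirce spaces of $c$ and is the identity on $Z_0(c)$. Hence $|x(z^{\tau c})|<1$, and letting $\tau\to1$ gives $|\Theta|\le1$. The formula follows from $\{u,c,u\}=(u|c)u$.
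\end{proof}

\begin{lemma}\label{column}
For every $N\ge1$ and every finite column $f$ with entries in $\Pol_\Lambda$,
\[
\|\Theta^{\otimes N}\otimes f\|_\beta\lesssim\kappa\|f\|_\beta .
\]
\end{lemma}

\begin{proof}
We may take $f$ scalar. By \cite{RW} there is a homogeneous polynomial $W$ of degree $N$ on $\C^{b+1}$, bounded by $1$ on the ball, whose $L^2$ norm $\|W\|_2$ on the sphere is bounded below in terms of $b$ only. The functions $(N!/\alpha!)^{1/2}w^\alpha$ with $|\alpha|=N$ are orthogonal on the sphere, and each has squared norm $\binom{N+b}{b}^{-1}$. Schur's orthogonality relations therefore give
\[
\int_{U(b+1)}\|W(U\Theta)f\|_\beta^2\,dU
=\|W\|_2^2\sum_{|\alpha|=N}\frac{N!}{\alpha!}\|\Theta^\alpha f\|_\beta^2
=\|W\|_2^2\,\|\Theta^{\otimes N}f\|_\beta^2 .
\]
By Lemma \ref{hinf}, the left side is at most $\kappa^2\|f\|_\beta^2$.
\end{proof}

On minimal tripotents, the homogeneous part of $\Theta^{\otimes N}$ of degree $N+m$ equals $\binom{N+m-1}{m}x^{\otimes N}y^m$. We need the size of its mean square
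\[
I(N,m)=\binom{N+m-1}{m}^2\int_\K|x(ke_1)|^{2N}|y(ke_1)|^{2m}\,dk .
\]

\begin{lemma}\label{moment}
For $N\ge1$,
\[
\sum_{m=0}^{N}I(N,m)\asymp\sum_{m=0}^{2N}I(N,m)\asymp N^{-\sigma}.
\]
\end{lemma}

\begin{proof}
Write $(n)$ for the signature $(n,0,\ldots,0)$. Define $v_{N,m}\in\Pol_{(n)}$ by
\[
K_{(n)}(z,\xi e_1+\eta c)=\sum_{N+m=n}v_{N,m}(z)\,\bar\xi^N\bar\eta^m .
\]
For $w=\xi e_1+\eta c$ we have $h(w,w)=(1-|\xi|^2)(1-|\eta|^2)^{r-1}$. Also $(\theta)_s=0$ unless $s$ is of the form $(n)$. Comparing coefficients in \eqref{FK} with $\nu=\theta$, we find
\[
\|v_{N,m}\|_F^2=\frac{(\theta)_N(\sigma)_m}{N!\,m!\,(\theta)_n}.
\]
For a minimal tripotent $u$ we have $K_{(n)}(\cdot,u)=(\cdot|u)^n/n!$. Therefore $v_{N,m}(u)=(u|e_1)^Ny(u)^m/(N!\,m!)$. Schur's relations give
\[
\|f\|_F^2=n!\,d_{(n)}\int_\K|f(ke_1)|^2\,dk,\qquad f\in\Pol_{(n)}.
\]
Taking $f=v_{N,m}$, we obtain
\[
\int_\K|(ke_1|e_1)|^{2N}|y(ke_1)|^{2m}\,dk
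=\frac{N!\,m!\,(\theta)_N(\sigma)_m}{n!\,(\theta)_n\,d_{(n)}}.
\]
The stabilizer of $c$ in $\K$ is transitive on the unit sphere of $Z_0(c)$. Averaging over it shows that replacing $|(ke_1|e_1)|$ by $|x(ke_1)|$ multiplies this integral by $\binom{N+b}{b}$. Thus, with $n=N+m$,
\[
I(N,m)=\Big(\frac Nn\Big)^2\binom{N+b}{b}\,
\frac{(\theta)_N/N!}{(\theta)_n/n!}\,\frac1{d_{(n)}}\,\frac{(\sigma)_m}{m!}.
\]
If $m\le2N$, then $d_{(n)}\asymp N^{b+2\sigma}$ by \eqref{asy}, so $I(N,m)\asymp N^{-2\sigma}(\sigma)_m/m!$. Finally, $\sum_{m\le q}(\sigma)_m/m!=(\sigma+1)_q/q!\asymp q^\sigma$ for $q\ge1$.
\end{proof}

\begin{proposition}\label{first}
If $s\le t$ belong to $\Lambda$ and differ only in the first coordinate, then $\beta_t\lesssim\kappa^3\beta_s$.
\end{proposition}

\begin{proof}
Put $L=s_1+1$. By \eqref{local} we may assume that $t_1\ge6L$. Put $N=\lfloor t_1/3\rfloor$, so that $N\ge2L$.

For $n\ge s_1$ let $s[n]=(n,s_2,\ldots,s_r)$. To $f\in\Pol_{s[n]}$ we attach the function
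\[
\widehat f(k)=\langle f\circ k,\Delta_{s[n]}\rangle_S\big/\|\Delta_{s[n]}\|_S^2,\qquad k\in\K .
\]
Schur's relations and \eqref{asy} give
\begin{equation}\label{hatnorm}
\|f\|_S^2=d_{s[n]}\|\Delta_{s[n]}\|_S^2\int_\K|\widehat f|^2
\asymp G\,(n+1)^\sigma\int_\K|\widehat f|^2\qquad(n\ge2s_1),
\end{equation}
where $G=\prod_{2\le i<l}(s_i-s_l+1)^\theta$ does not depend on $n$.

If $\varphi$ is a homogeneous polynomial of degree $q$, then
\begin{equation}\label{cartan}
\big(P_{s[n+q]}(\varphi f)\big)^{\wedge}(k)=\varphi(ke_1)\widehat f(k).
\end{equation}
It is enough to check this at $k=1$. Expand $\varphi$ and $f$ in weight vectors. The highest weight among the homogeneous polynomials of degree $q$ belongs only to the multiples of $\Delta_1^q$, and the coefficient of $\Delta_1^q$ in $\varphi$ is $\varphi(e_1)$. A product of two of the weight vectors has the weight of $\Delta_{s[n+q]}=\Delta_1^q\Delta_{s[n]}$ only if both have highest weight. This proves \eqref{cartan}.

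Let $f_0$ be a column formed by an orthonormal basis of $\Pol_s$. Then $|\widehat f_0|$ is constant, and we rescale $f_0$ so that $|\widehat f_0|=1$. Consider the column
\[
f=\sum_{i=0}^{2L}\binom{L+i-1}{i}P_{s[s_1+L+i]}\big(x^{\otimes L}y^i\otimes f_0\big).
\]
Its components lie in spaces $\Pol_{s[n]}$ with $2L\le n+1\le4L$. These signatures belong to $\Lambda$, and $\beta_{s[n]}\lesssim\kappa\beta_s$ by \eqref{local}. Now \eqref{hatnorm}, \eqref{cartan} and Lemma \ref{moment} yield
\begin{equation}\label{source}
\|f\|_\beta^2\lesssim\kappa^2\beta_s^2\,GL^\sigma\sum_{i=0}^{2L}I(L,i)\lesssim\kappa^2\beta_s^2\,G .
\end{equation}

Let $g=\Theta^{\otimes(N-L)}\otimes f$ and $0\le m\le N$. By Lemma \ref{theta} and \eqref{cartan},
\[
\big(P_{s[s_1+N+m]}\,g\big)^\wedge(k)=C_m\,x(ke_1)^{\otimes N}y(ke_1)^m\otimes\widehat f_0(k),
\]
where
\[
C_m=\sum_{i=0}^{\min(m,2L)}w_i,\qquad
w_i=\binom{L+i-1}{i}\binom{N-L+m-i-1}{m-i}.
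\]
Comparing coefficients of powers of $(1-\lambda)^{-1}$ gives
\[
\sum_{i=0}^mw_i=\binom{N+m-1}{m},\qquad
\sum_{i=0}^mi\,w_i=\frac{Lm}{N}\binom{N+m-1}{m}.
\]
Since $m\le N$, the indices $i>2L$ account for at most half of the first sum. Therefore $C_m\ge\frac12\binom{N+m-1}{m}$.

The levels $n=s_1+N+m$ satisfy $2s_1\le n\le t_1$ and $t_1+1\le3(n+1)$. So $s[n]\in\Lambda$, and $\beta_t\lesssim\kappa\beta_{s[n]}$ by \eqref{local}. Keeping only these components of $g$, we obtain
\begin{equation}\label{target}
\|g\|_\beta^2\gtrsim\kappa^{-2}\beta_t^2\,GN^\sigma\sum_{m=0}^NI(N,m)\gtrsim\kappa^{-2}\beta_t^2\,G .
\end{equation}
By Lemma \ref{column}, $\|g\|_\beta\lesssim\kappa\|f\|_\beta$. Together with \eqref{source} and \eqref{target}, this proves the proposition.
\end{proof}

Now fix $2\le j\le r$ and a signature $s$. Put $u=e_1+\cdots+e_{j-1}$ and $Z'=Z_0(u)$. The domain $\Omega'=\Omega\cap Z'$ is irreducible of rank $r'=r-j+1$, with frame $e_j,\ldots,e_r$. It has the same $b$, and the same $a$ if $r'\ge2$. We mark the objects attached to it by a prime, and we now write
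\[
s[n]=(s_1,\ldots,s_{j-1},n,s_{j+1},\ldots,s_r),\qquad s'[n]=(n,s_{j+1},\ldots,s_r).
\]

\begin{lemma}\label{lift}
Let $s_j\le q\le s_{j-1}/2$, and suppose that $s,s[q]\in\Lambda$. Consider the shift $\M'$ over $\Omega'$ given by
\[
\Lambda'=\{s'[n]:s_j\le n\le q\},\qquad\beta'_{s'[n]}=\beta_{s[n]} .
\]
Then $\kappa'\lesssim\kappa$.
\end{lemma}

\begin{proof}
Let $\K'\subseteq\K$ be the connected group whose Lie algebra is spanned by the operators $i\,v\bx v$ with $v\in Z'$. It preserves the Peirce spaces of $u$ and acts trivially on $Z_2(u)$. On $Z'$ it induces the connected linear automorphism group of $\Omega'$.

We first recall the Schur complement. Write $z=z_2+z_1+z_0$ for the Peirce decomposition with respect to $u$. For $w\in Z_1(u)$, the operator $w\bx u$ maps $Z_2(u)\to Z_1(u)\to Z_0(u)\to0$. The Frobenius transformation $\exp(2w\bx u)$ leaves all principal minors invariant, see \cite{FK} and \cite[Chapter VI]{FKb}. The $Z_1(u)$-component of $\exp(2w\bx u)z$ is $z_1+2\{w,u,z_2\}$, which equals $z_1+w$ when $z_2=u$. So for generic $z$ there is a unique $w$, rational in $(z_2,z_1)$, for which this component vanishes. For this $w$ write
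\[
\exp(2w\bx u)z=z_2+R(z),\qquad R(z)\in Z' .
\]
The rational map $R$ is $\K'$-equivariant, and $R(z)-z_0$ does not depend on $z_0$. Moreover $\Delta_k=\Delta_{j-1}\cdot(\Delta'_{k-j+1}\circ R)$ for $k\ge j$.

For a polynomial $f$ on $Z'$ define the rational function
\[
\iota f=\Delta_{(s_1,\ldots,s_{j-1},0,\ldots,0)}\cdot(f\circ R).
\]
The map $\iota$ is $\K'$-equivariant, commutes with derivatives along $Z'$, and sends $\Delta'_{s'[n]}$ to $\Delta_{s[n]}$. Hence, for $s_j\le n\le q$, it maps $\Pol'_{s'[n]}$ into $\Pol_{s[n]}$. By Schur's lemma it multiplies Fischer--Fock inner products on this space by
\[
A_n=\|\Delta_{s[n]}\|_F^2\big/\|\Delta'_{s'[n]}\|_F^2 .
\]

Let $f\in\Pol'_{s'[n]}$ and $g\in\Pol'_{s'[m]}$, with $s_j\le n,m\le q$. Let $\varphi$ be a polynomial on $Z'$, extended to $Z$ as $\varphi(z_0)$. The extension has the same supremum norm. The Fischer--Fock adjoint of multiplication by $\varphi$ is a constant coefficient differential operator $D$ along $Z'$. Thus $\iota Dg=D\iota g$ is a polynomial. Its $\K'$-isotypic components are the images under $\iota$ of those of $Dg$, and only the one of type $s'[n]$ can pair with $\iota f$. Therefore
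\begin{equation}\label{inter}
\langle\varphi\,\iota f,\iota g\rangle_F=\langle\iota f,\iota Dg\rangle_F=A_n\langle f,Dg\rangle_F=A_n\langle\varphi f,g\rangle_F .
\end{equation}
Define $V:\Hi_{\beta'}\to\Hi_\beta$ to be $A_n^{-1}\iota$ on $\Pol'_{s'[n]}$. Let $Q$ be the orthogonal projection onto its range. As the range is a sum of subspaces of the $\Pol_{s[n]}$, the projection is the same for all invariant inner products. Then \eqref{inter} says that $Q\varphi(\M)V=V\varphi(\M')$.

It remains to bound the condition number of $V$. Since $d'/r'=d/r-\theta(j-1)$, the quotient $C=(d/r)_{s[n]}/(d'/r')_{s'[n]}$ does not depend on $n$. By \eqref{FK},
\[
\|Vf\|_\beta^2=(CA_n)^{-1}\|f\|_{\beta'}^2,\qquad f\in\Pol'_{s'[n]}.
\]
By \eqref{FK} and \eqref{asy},
\[
\frac{A_n}{A_m}\asymp\prod_{i<j}\Big(\frac{s_i-m+1}{s_i-n+1}\Big)^\theta\asymp1,
\]
because $n,m\le s_{j-1}/2$. This completes the proof.
\end{proof}

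\begin{theorem}\label{hard}
Every $\K$-shift over an irreducible domain of rank $r$ satisfies $B\lesssim\kappa^{4r}$.
\end{theorem}

\begin{proof}
Let $s\le t$ in $\Lambda$. The vectors $(t_1,\ldots,t_j,s_{j+1},\ldots,s_r)$ are signatures in $\Lambda$. It therefore suffices to prove $\beta_t\lesssim\kappa^4\beta_s$ when $s$ and $t$ differ only in the $j$-th coordinate.

For $j=1$ this follows from Proposition \ref{first}. Let $j\ge2$ and $q=\lfloor t_j/2\rfloor$. If $q<s_j$, then \eqref{local} suffices. Otherwise $s_j\le q\le s_{j-1}/2$. Lemma \ref{lift}, and Proposition \ref{first} applied to $\Omega'$, give $\beta_{s[q]}\lesssim\kappa^3\beta_s$. Finally, $\beta_t\lesssim\kappa\beta_{s[q]}$ by \eqref{local}.
\end{proof}

\section{Similarity and von Neumann's inequality}

We now combine the preceding estimates. On an irreducible domain of tube type, write $p_N(z)=\operatorname{tr}(z^N)$ for the Jordan trace of the $N$-th power, $N\ge1$.

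\begin{theorem}\label{main}
Let $\Omega$ be any bounded symmetric domain of rank $r$, and let $\M$ be a $\K$-shift over $\Omega$. Then
\[
\kappa\le\kcb\le B\lesssim\kappa^{4r},
\]
and $B\lesssim\kappa$ if $\Omega$ is of tube type. The following are equivalent.
\begin{itemize}
\item[(i)] $\M$ is polynomially bounded.
\item[(ii)] $\M$ is completely polynomially bounded.
\item[(iii)] $\M$ is similar to a $\K$-shift with a normal boundary dilation.
\item[(iv)] $\sup\{\beta_t/\beta_s:s,t\in\Lambda,\ s\le t\}<\infty$.
\end{itemize}
If $\Omega$ is irreducible and of tube type, they are also equivalent to
\begin{itemize}
\item[(v)] $\sup_N\|p_N(\M)\|<\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly $\kappa\le\kcb$, and $\kcb\le B$ by Corollary \ref{easy}.

Write $\Omega$ as a product of irreducible domains $\Omega_i$ of ranks $r_i$. Fix the signatures in all factors but the $i$-th, and compress $\M$ to the corresponding slice of $\Lambda$. The coordinates of $\Omega_i$ then act as a direct sum of copies of a $\K$-shift over $\Omega_i$, whose polynomial bound is at most $\kappa$. By Theorem \ref{hard}, raising the $i$-th signature multiplies $\beta$ by at most a constant times $\kappa^{4r_i}$. Doing this for each factor in turn gives $B\lesssim\kappa^{4r}$.

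Suppose that all factors are of tube type. Apply the product of their functions $m_{t-s}$ to the product of their spherical polynomials $\phi_s$. The projections and the Hardy norms factor, so Theorem \ref{transfer} and \eqref{mbound} give $B\lesssim\kappa$.

Thus (i) implies (iv). Corollary \ref{easy} shows that (iv) implies (iii), and (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i) is clear. In the irreducible tube case, (i) implies (v) because $\|p_N\|_\Omega\le r$. Conversely, $m_{N\eps_j}=p_N$. So (v) and the first inequality in \eqref{local} bound $\beta_{s+N\eps_j}/\beta_s$ uniformly, and $r$ such steps give (iv).
\end{proof}

For the disc, the equivalence of (iii) and (v) is the result of Shields quoted in the introduction. Next we state the theorem in terms of reproducing kernels.

\begin{corollary}\label{kernel}
Let $\Omega$ be irreducible, and let $\Hi$ be the Hilbert space of holomorphic functions on $\Omega$ with reproducing kernel $\sum_sa_sK_s$, where all $a_s>0$. Then every function in $H^\infty(\Omega)$ is a multiplier of $\Hi$ if and only if
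\[
\sup_{s\le t}\frac{a_s\,(d/r)_t}{a_t\,(d/r)_s}<\infty .
\]
In that case the multiplication tuple on $\Hi$ is similar to a tuple with a normal boundary dilation.
\end{corollary}

\begin{proof}
By \eqref{FK}, $\Hi=\Hi_\beta$ with $\beta_s^2=(d/r)_s/a_s$. By the closed graph theorem and Lemma \ref{hinf}, every bounded holomorphic function is a multiplier exactly when $\kappa<\infty$. Apply Theorem \ref{main}.
\end{proof}

\begin{corollary}\label{abstract}
Let $\Omega$ be a classical irreducible domain. Let $\boldsymbol T$ be a commuting tuple that is unitarily equivalent to $k\cdot\boldsymbol T$ for all $k\in\K$. Suppose that $\bigcap_i\ker T_i^*$ is spanned by a cyclic vector of $\boldsymbol T$, and that every point of $\Omega$ is a joint eigenvalue of $\boldsymbol T^*$. If $\boldsymbol T$ is polynomially bounded on $\Omega$, then it is similar to a tuple with a normal boundary dilation.
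\end{corollary}

\begin{proof}
By \cite[Theorem 2.3]{GKP}, such a tuple is unitarily equivalent to the multiplication tuple on a space as in Corollary \ref{kernel}.
\end{proof}

On matrix balls the constants can be determined exactly.

\begin{theorem}\label{vN}
Let $\Omega$ be the unit ball of the $r\times n$ matrices, $n\ge r$, or of the symmetric $r\times r$ matrices. Let $\M=(M_{ik})$ be a $\K$-shift over $\Omega$, and let $\mathcal Z$ be the transposed operator matrix,
\[
\mathcal Z(f_1,\ldots,f_r)=\Big(\sum_iM_{ik}f_i\Big)_k .
\]
Then $\M$ has a normal boundary dilation if and only if $\|\mathcal Z\|\le1$. In particular, $\|\mathcal Z\|\le1$ implies $\|\Phi(\M)\|\le\|\Phi\|_\Omega$ for all matrix polynomials $\Phi$. Moreover, $\kcb=B$ for every $\K$-shift over these domains.
\end{theorem}

\begin{proof}
A normal boundary dilation gives $\|\mathcal Z\|\le1$, since $\|z^{\mathsf T}\|\le1$ on $\Omega$. For the converse, let $s,s+\eps_j\in\Lambda$. We claim that some non-zero $f\in\Pol_s\otimes\C^r$ has all entries of $z^{\mathsf T}f$ in $\Pol_{s+\eps_j}$. Let $U=\C^r$ be the standard $GL_r$-module.

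In the rectangular case, let $GL_r$ act so that the coordinates in each column span a copy of $U$. Then $\Pol_s$ is the isotypic component of highest weight $s$, and each entry of $f\mapsto z^{\mathsf T}f$ is an equivariant map $\Pol\otimes U\to\Pol$. By Pieri's rule we may choose $f\in\Pol_s\otimes U$ of type $s+\eps_j$.

In the symmetric case, $\Pol_s$ has highest weight $2s$, and $f\mapsto zf$ is an equivariant map $\Pol\otimes U\to\Pol\otimes U^*$. Choose $f\in\Pol_s\otimes U$ of type $2s+\eps_j$. The module $\Pol_{s+\eps_k}\otimes U^*$ contains this type only when $k=j$. This proves the claim.

The matrix $z^{\mathsf T}$ is an isometry for $z\in S$. Hence $\|\mathcal Z\|\ge\beta_{s+\eps_j}/\beta_s$. Any two signatures $s\le t$ in $\Lambda$ are joined by unit steps within $\Lambda$. So $\|\mathcal Z\|\le1$ forces $B=1$, and Proposition \ref{dil} applies.

Finally, suppose that $\kcb<\infty$. By Paulsen's theorem \cite{Pa}, there is a Hilbert norm between $\|\cdot\|_\beta$ and $\kcb\|\cdot\|_\beta$ for which $\varphi\mapsto\varphi(\M)$ is completely contractive. Averaging its square over $\K$ preserves both properties. By Schur's lemma the averaged norm is $\|\cdot\|_\gamma$ for a weight with $\beta\le\gamma\le\kcb\beta$. By the first part, $\gamma$ decreases. Hence $B\le\kcb$, and Corollary \ref{easy} gives equality.
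\end{proof}

\begin{remark}
Homogeneity alone does not suffice in Corollary \ref{abstract}. Let $R$ be Pisier's operator \cite{Pi}, and form the direct integral over $k\in\K$ of the tuples $((ke_1)_1R,\ldots,(ke_1)_dR)$. This tuple is $\K$-homogeneous and polynomially bounded on $\Omega$. Testing with matrix polynomials in $(z|e_1)$ shows that it is not completely polynomially bounded.
\end{remark}

\begin{remark}
Condition (v) is not sufficient outside tube type. On the ball of dimension $d\ge2$ it says only that $M_1$ is power bounded. This holds on the Drury--Arveson space, where $\beta_n^2=\binom{n+d-1}{n}$ is unbounded. We do not claim that the exponent $4r$ is optimal, and we do not know whether $B\lesssim\kappa$ holds on every domain.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AZ} J. Arazy and G. Zhang, \emph{Homogeneous multiplication operators on bounded symmetric domains}, J. Funct. Anal. \textbf{202} (2003), 44--66.

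\bibitem{BM} B. Bagchi and G. Misra, \emph{Homogeneous tuples of multiplication operators on twisted Bergman spaces}, J. Funct. Anal. \textbf{136} (1996), 171--213.

\bibitem{CY} S. Chavan and D. Yakubovich, \emph{Spherical tuples of Hilbert space operators}, Indiana Univ. Math. J. \textbf{64} (2015), 577--612.

\bibitem{FK} J. Faraut and A. Kor\'anyi, \emph{Function spaces and reproducing kernels on bounded symmetric domains}, J. Funct. Anal. \textbf{88} (1990), 64--89.

\bibitem{FKb} J. Faraut and A. Kor\'anyi, \emph{Analysis on symmetric cones}, Oxford University Press, 1994.

\bibitem{GKP} S. Ghara, S. Kumar and P. Pramanick, \emph{$\mathbb K$-homogeneous tuple of operators on bounded symmetric domains}, Israel J. Math. \textbf{247} (2022), 331--360.

\bibitem{Ha} P. R. Halmos, \emph{Ten problems in Hilbert space}, Bull. Amer. Math. Soc. \textbf{76} (1970), 887--933.

\bibitem{Hz} M. Hartz, \emph{Von Neumann's inequality for commuting weighted shifts}, Indiana Univ. Math. J. \textbf{66} (2017), 1065--1079.

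\bibitem{KM} S. Kumar and M. K. Mal, \emph{The subnormality of $\mathbb K$-homogeneous multiplication operators on bounded symmetric domains}, arXiv:2609.26434.

\bibitem{Lo} O. Loos, \emph{Bounded symmetric domains and Jordan pairs}, University of California, Irvine, 1977.

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Pa} V. I. Paulsen, \emph{Completely bounded homomorphisms of operator algebras}, Proc. Amer. Math. Soc. \textbf{92} (1984), 225--228.

\bibitem{Pi} G. Pisier, \emph{A polynomially bounded operator on Hilbert space which is not similar to a contraction}, J. Amer. Math. Soc. \textbf{10} (1997), 351--369.

\bibitem{RW} J. Ryll and P. Wojtaszczyk, \emph{On homogeneous polynomials on a complex ball}, Trans. Amer. Math. Soc. \textbf{276} (1983), 107--116.

\bibitem{Sh} A. L. Shields, \emph{Weighted shift operators and analytic function theory}, in: Topics in operator theory, Math. Surveys 13, Amer. Math. Soc., 1974, 49--128.

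\bibitem{U} H. Upmeier, \emph{Toeplitz operators on bounded symmetric domains}, Trans. Amer. Math. Soc. \textbf{280} (1983), 221--237.

\bibitem{Ub} H. Upmeier, \emph{Toeplitz operators and index theory in several complex variables}, Oper. Theory Adv. Appl. 81, Birkh\"auser, 1996.

\bibitem{Ya} Z. Yan, \emph{A class of generalized hypergeometric functions in several variables}, Canad. J. Math. \textbf{44} (1992), 1317--1338.

\end{thebibliography}

\end{document}
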